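# A short proof that cones over large minimal products are area-minimizing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhang proved that, given finitely many closed embedded minimal submanifolds of spheres, the cone over the minimal product of sufficiently many copies of them is area-minimizing. We give a short, self-contained proof by writing down an area-nonincreasing Lipschitz retraction onto the cone. The proof does not use Lawlor's curvature criterion, his differential equation, his numerical tables, or the normal radius. It also gives an explicit dimension bound and uniqueness of the minimizer.

## 1. Introduction

Submanifolds are smooth, embedded, compact, without boundary and of positive dimension. They need not be connected or orientable. The *minimal product* of minimal submanifolds $L_i^{k_i}\subset\mathbb S^{N_i}$, $1\le i\le n$, is

$$
L=\sqrt{k_1/k}\,L_1\times\dots\times\sqrt{k_n/k}\,L_n,\qquad k=k_1+\dots+k_n .
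$$

It lies in the unit sphere of $\mathbb R^{N_1+1}\times\dots\times\mathbb R^{N_n+1}$.

For $L\subset\mathbb S^N$, let $C(L)=\{rx:r\ge0,\ x\in L\}$, and let $C_1$ be its part in the unit ball. The cone is *area-minimizing* if $C_1$ has least mass among compactly supported integral currents with boundary $L$. Coefficients are in $\mathbb Z$ if $L$ is oriented and in $\mathbb Z/2$ otherwise. The proof below covers both cases at once.

**Theorem 1** (Zhang [Z1, Theorem 1.1]). *Let $\mathcal F$ be a finite family of minimal submanifolds of unit spheres. There is a number $k_0$ such that $C(L)$ is area-minimizing whenever $L$ is a minimal product of members of $\mathcal F$, repetitions allowed, and $\dim L\ge k_0$. In particular, this holds whenever $L$ has at least $k_0$ factors.*

### Previous work

Lawlor [L] settled the case of products of spheres with his curvature criterion. Tang and Zhang [TZ] treated products of minimal isoparametric hypersurfaces and focal submanifolds, for cones of dimension at least 37. Jiao, Cui and Xin [JCX] treated products of Grassmannians.

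The only earlier proof of Theorem 1 that I know is Zhang's. It computes the second fundamental form of a minimal product and, by a case analysis of normal geodesics, its normal radius. It then uses four results from Lawlor's memoir:

- the curvature criterion, which is stated in terms of the "vanishing angle" of a nonlinear differential equation;
- a determinant inequality;
- a comparison between vanishing angles in different dimensions;
- a numerically computed vanishing angle in dimension 12.

### What is new

Two elementary observations replace all of these steps.

1. We measure a submanifold in Euclidean space rather than in the sphere, by a single "thickness" that passes unchanged to Cartesian products (Section 2).
2. In terms of the distance $\delta$ to $L$ and the nearest-point map $p$, the closed formula
$$
\Pi(ry)=r\Big(1+\frac2k\log\cos\frac{k\,\delta(y)}2\Big)_+\,p(y),\qquad r\ge 0,\quad |y|=1,\quad \delta(y)<\frac\pi k,
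$$
extended by zero, gives an area-nonincreasing retraction onto the cone (Section 3). It is globally Lipschitz, so no approximation argument is needed.

We obtain $k_0=4\pi^2/\varepsilon^2$, where $\varepsilon$ is a common thickness of the rescaled factors $\sqrt{k_i}\,L_i$. The constant is not optimized. We also find that $C_1$ is the only minimizer.

The idea of a homogeneous retraction that collapses everything outside a thin conical neighborhood to the vertex is Lawlor's [L]. The underlying comparison of scales, $1/k\ll1/\sqrt k$, is the one used in [TZ, Z1]. Other explicit profiles for Lawlor's construction have been used, for different purposes, by Liu [Li] and Cui [C]. We use no result from these papers.

Besides the tubular neighborhood theorem, the proof needs two textbook facts [F, 4.1.14–15, 4.1.30–31; see 4.2.26 for coefficients mod 2].

- **Push-forward.** Push-forward of rectifiable currents by a Lipschitz map $f$ commutes with the boundary and depends only on the restriction of $f$ to the support. The mass $\mathbf M(f_\#T)$ is at most the integral over $T$ of the tangential Jacobian of $f$.
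- **Constancy.** An integral $m$-cycle that, within some open set, is supported in a smooth embedded $m$-manifold has locally constant multiplicity on that manifold.

Sections 2 and 3 contain the whole proof.

## 2. Thickness and products

Let $M$ be a submanifold of a Euclidean space, and put $\delta(y)=\operatorname{dist}(y,M)$. For a normal vector $v$ at $x\in M$, let $A_v$ be the Euclidean shape operator, $A_vX=-(D_Xv)^\top$. Write $|A_v|^2=\operatorname{tr}A_v^2$.

**Definition.** $M$ is *$\tau$-thick* if

- **(a)** every $y$ with $\delta(y)<\tau$ has a unique nearest point $p(y)\in M$, and $p$ is smooth on $\{\delta<\tau\}$;
- **(b)** $|A_v|\le|v|/\tau$ for every normal vector $v$.

This is a variant of Federer's notion of reach. By compactness and the tubular neighborhood theorem, every $M$ is $\tau$-thick for some $\tau>0$, and then for every smaller $\tau$. If $M$ is $\tau$-thick and $\lambda>0$, then $\lambda M$ is $\lambda\tau$-thick.

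**Lemma 2.** *A Cartesian product of $\tau$-thick submanifolds is $\tau$-thick.*

*Proof.* For $y=(y_1,\dots,y_n)$ we have $\delta(y)^2=\sum\delta_i(y_i)^2$. If $\delta(y)<\tau$, then every $\delta_i(y_i)<\tau$, and the unique nearest point is $(p_1(y_1),\dots,p_n(y_n))$. This gives (a). For a normal vector $v=(v_1,\dots,v_n)$ we have $A_v=A_{v_1}\oplus\dots\oplus A_{v_n}$. Hence $|A_v|^2=\sum|A_{v_i}|^2\le|v|^2/\tau^2$, which is (b). ∎

If $L^k$ lies in the unit sphere, the position vector $x$ is normal to $L$ and $A_x=-I$. So $L$ is minimal in the sphere exactly when

$$
\operatorname{tr}A_v=-k\langle x,v\rangle\quad\text{for every normal vector $v$ at every }x\in L. \tag{1}
$$

The next section proves the following.

**Theorem 3.** *If $L^k\subset\mathbb S^N$ is minimal and $(2\pi/k)$-thick, then $C(L)$ is area-minimizing, and $C_1$ is the only minimizer with boundary $L$.*

*Proof of Theorem 1.* Since $\mathcal F$ is finite, there is $\varepsilon>0$ such that $\sqrt{\dim K}\,K$ is $\varepsilon$-thick for every $K\in\mathcal F$. Let $L^k$ be the minimal product of $L_1,\dots,L_n\in\mathcal F$.

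By (1) and scaling, the factor $\sqrt{k_i/k}\,L_i$ satisfies $\operatorname{tr}A_{v_i}=-k\langle x_i,v_i\rangle$ at each of its points $x_i$. Summing over $i$ shows that $L$ is minimal. By Lemma 2,

$$
L=\frac1{\sqrt k}\Big(\sqrt{k_1}\,L_1\times\dots\times\sqrt{k_n}\,L_n\Big)
$$

is $(\varepsilon/\sqrt k)$-thick. If $k\ge k_0:=4\pi^2/\varepsilon^2$, then $\varepsilon/\sqrt k\ge2\pi/k$, and Theorem 3 applies. ∎

## 3. The retraction: proof of Theorem 3

Put $\tau=2\pi/k$ and $C=C(L)$. Taking $v=x$ in (b) gives $k\le\tau^{-2}$. For a smooth map $f$, let $J_mf$ be the largest factor by which $Df$ multiplies $m$-dimensional volume.

### Step 1. The nearest-point map

Let $y\in\mathbb S^N$ with $t:=\delta(y)<\pi/k$. We claim that

$$
J_kp(y)\le e^{k^2t^2/16}. \tag{2}
$$

Write $y=x+v$, where $x=p(y)$ and $v$ is a normal vector at $x$ of length $t$. Differentiate this decomposition along any curve through $y$ and take the part tangent to $L$. This gives $\dot y^\top=(I-A_v)\dot x$. By (b), the eigenvalues $\mu_j$ of $A_v$ satisfy $\sum\mu_j^2\le t^2/\tau^2\le1/4$. Therefore

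$$
J_kp(y)=\prod_j(1-\mu_j)^{-1}.
$$

Since $|x+v|=|x|=1$, we have $\langle x,v\rangle=-t^2/2$. So (1) gives $\sum\mu_j=kt^2/2$. Using $-\log(1-\mu)\le\mu+\mu^2$ for $|\mu|\le1/2$, we obtain

$$
\log J_kp(y)\le\frac{kt^2}2+\frac{t^2}{\tau^2}\le\frac{3t^2}{2\tau^2}=\frac{3k^2t^2}{8\pi^2}\le\frac{k^2t^2}{16}.
$$

### Step 2. The profile

The function

$$
\phi(t)=1+\frac2k\log\cos\frac{kt}2
$$

decreases from $\phi(0)=1$ and reaches $0$ at some $t_0<\pi/k$. Redefine it to be $0$ for $t\ge t_0$. It is then Lipschitz.

On $[0,t_0)$ we have $\phi'=-\tan(kt/2)$ and $\phi^k\le e^{k(\phi-1)}=\cos^2(kt/2)$. Hence

$$
\phi^k\sqrt{1+\phi'^2}\;\le\;\cos\frac{kt}2\;\le\;e^{-k^2t^2/8}. \tag{3}
$$

The last inequality follows by integrating $\tan s\ge s$.

### Step 3. The retraction and its Jacobian

For $r\ge0$ and $y\in\mathbb S^N$, define

$$
\Pi(ry)=
\begin{cases}
r\,\phi(\delta(y))\,p(y),&\delta(y)<\tau,\\
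0,&\delta(y)>t_0.
\end{cases}
$$

The two formulas agree where both apply. They are locally Lipschitz on two open sets that cover the sphere. So $\Pi$ is Lipschitz on the sphere and, being homogeneous of degree one, on $\mathbb R^{N+1}$. It takes values in $C$ and fixes every point of $C$. It is smooth on the open set $W=\{\Pi\ne0\}$, because $\delta^2$ is smooth and $\phi(t)$ is a smooth function of $t^2$ for $t<t_0$.

We claim that at each point $ry\in W$, with $t=\delta(y)$,

$$
J_{k+1}\Pi(ry)\le e^{-k^2t^2/16}\le1. \tag{4}
$$

By homogeneity we may take $r=1$. Write $\Pi=u\,q$, where

$$
u(z)=|z|\,\phi\big(\delta(z/|z|)\big),\qquad q(z)=p(z/|z|).
$$

The derivative of $z\mapsto z/|z|$ at $y$ is the orthogonal projection onto $y^\perp$, and $\delta$ is 1-Lipschitz. So at $y$, with $\phi$ and $\phi'$ evaluated at $t$,

$$
J_kq\le J_kp,\qquad |Du|^2\le\phi^2+\phi'^2\le1+\phi'^2 .
$$

Let $x=p(y)$, and let $\theta_1,\dots,\theta_k$ be the components of $Dq$ in an orthonormal basis $e_1,\dots,e_k$ of $T_xL$. Then

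$$
D\Pi=x\,Du+\phi\sum_j e_j\,\theta_j .
$$

Since $x,e_1,\dots,e_k$ are orthonormal,

$$
J_{k+1}\Pi=\phi^k\,|Du\wedge\theta_1\wedge\dots\wedge\theta_k|
\le\phi^k\,|Du|\,J_kq
\le\phi^k\sqrt{1+\phi'^2}\;J_kp .
$$

Now (2) and (3) give (4).

### Step 4. Comparison

Let $T$ be a compactly supported integral current with $\partial T=L$. Since $\Pi$ fixes $L$, the current $\Pi_\#T-C_1$ is a compactly supported $(k+1)$-cycle in $C$. Every component of the manifold $C\setminus\{0\}$ is unbounded. By constancy the cycle vanishes off the origin, and being rectifiable it is zero. Thus $\Pi_\#T=C_1$.

The part of $T$ outside $W$ is mapped to a point and contributes nothing. So (4) gives

$$
\mathbf M(C_1)=\mathbf M(\Pi_\#T)\le\int_WJ_{k+1}\Pi\;d\|T\|\le\mathbf M(T).
$$

Suppose equality holds. Since $J_{k+1}\Pi<1$ on $W\setminus C$, the current $T$ is then supported in $C$. Hence $T=\Pi_\#T=C_1$. ∎

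## 4. Zhang's variants of the theorem

The proof of Theorem 1 is complete. This section shows that it also yields the variants stated in [Z1, Z2]. Finiteness of $\mathcal F$ was used only to find $\varepsilon$, so Theorem 1 holds for every family that has a common $\varepsilon$.

**Products with large spheres** ([Z1, Theorem 1.3 and Remark 1.4]). The sphere $\sqrt s\,\mathbb S^s\subset\mathbb R^{s+1}$ is 1-thick for every $s\ge1$, since its radius is at least 1 and $|A_v|=|v|$. So all round spheres may be added to $\mathcal F$. In particular, for any minimal $K$, the cone over the minimal product of $K,\mathbb S^{s_1},\dots,\mathbb S^{s_\ell}$ is area-minimizing once $\sum s_i$ is large.

**Infinite families** ([Z1, Remark 4.1]). For a minimal $K^m\subset\mathbb S^N$, let $\alpha$ be the maximum of $|A_w|$ over unit normals $w$ tangent to the sphere. Let $R$ be the normal radius, that is, the infimum of the lengths of great-circle arcs that leave $K$ normally and return to $K$. For a full sphere, set $\alpha=0$ and $R=\pi$. Zhang allows any family on which

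$$
\alpha^2\le am,\qquad m(1-\cos R)\ge b
$$

for fixed $a\ge1$ and $b>0$. We check that $\varepsilon=\min\{1/\sqrt a,\sqrt{b/2}\}$ works for such a family.

Write a normal vector as $v=sx+w$ with $w\perp x$. Since $A_w$ is trace-free,

$$
|A_v|^2=ms^2+|A_w|^2\le am|v|^2 .
$$

This gives (b) with $\tau=\varepsilon/\sqrt m$.

For (a), let $\rho$ be the reach of $K$, the largest number such that nearest points are unique on $\{\delta<\rho\}$. By [A, Theorem 3.4], at least one of the following holds.

- Some geodesic of $K$ has Euclidean curvature $1/\rho$ at some point. Then $\rho\ge1/\sqrt{am}$.
- Some chord of $K$ of length $2\rho$ is normal to $K$ at its endpoints. These endpoints are then antipodal or joined by a normal great-circle arc, so $4\rho^2\ge2(1-\cos R)\ge2b/m$.

In both cases $\rho\ge\tau$. On $\{\delta<\tau\}$ the map $p$ is continuous by compactness. It is smooth there by the inverse function theorem applied to $(x,v)\mapsto x+v$, since $I-A_v$ is invertible.

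**Real coefficients** (noted in [Z2]). In Theorem 3, suppose $L$ is oriented, with volume form $\omega$. Put $\psi=u^{k+1}q^*\omega/(k+1)$ on $W$ and $\psi=0$ elsewhere. The coefficients of $\psi$ are Lipschitz on the sphere and homogeneous of degree one, so $\psi$ is Lipschitz. By (4), the form $d\psi=u^k\,du\wedge q^*\omega$ has comass at most 1 almost everywhere.

Let $\psi_j\to\psi$ be mollifications. Then $d\psi_j$ has comass at most 1 everywhere. Every compactly supported real current $T$ with $\partial T=L$ therefore satisfies

$$
\mathbf M(T)\ge T(d\psi_j)=\int_L\psi_j\longrightarrow\frac{\operatorname{vol}(L)}{k+1}=\mathbf M(C_1).
$$

So the cone also minimizes mass among real currents.
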